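\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Lip}{Lip}

\title{Non-differentiable infinity harmonic functions in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
We give an explicit infinity harmonic function on the Engel group that is homogeneous of degree one and is not linear. Hence infinity harmonic functions on Carnot groups need not be everywhere Pansu differentiable, and may have points at which no blow-up is linear. The Euclidean theorems of Evans--Smart and Crandall--Evans therefore fail in this setting.

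We then determine the Carnot groups in which all blow-ups of infinity harmonic functions are linear. They are exactly those whose Carnot--Carath\'eodory distance is differentiable in horizontal directions. In every other group, the points of non-differentiability can accumulate on a set of almost full measure.

\paragraph*{Keywords}
Infinity Laplacian, absolutely minimizing Lipschitz extensions, Carnot groups, Engel group, Pansu differentiability

\paragraph*{MSC (2020)} 35H20, 35B65, 35J70, 53C17, 22E25.

\section{Introduction}

A function on an open subset of a geodesic metric space is \emph{infinity harmonic} if, on every relatively compact open set, its Lipschitz constant is that of its boundary values. The notion is due to Aronsson \cite{Ar}, and in $\R^n$ it singles out the viscosity solutions of $\langle D^2u\,Du,Du\rangle=0$, see \cite{Je}. These functions are locally Lipschitz, and the central problem of the theory is how much more regular they are. In $\R^n$, Crandall and Evans \cite{CE} proved that all their blow-ups are linear, see also \cite{CEG}. Evans and Smart \cite{ESm} proved that they are differentiable everywhere. In the plane they are $C^1$, and even $C^{1,\alpha}$, by \cite{Sa,ESa}.

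In Carnot groups, the equation was derived and the Dirichlet problem was shown to be well posed in \cite{Bi,BC,Wa}, see also \cite{BDM}. Pansu's theorem \cite{Pa} gives differentiability almost everywhere. The regularity problem has three natural forms, in decreasing order of strength. Do infinity harmonic functions have a continuous horizontal gradient? Are they Pansu differentiable everywhere? Are their blow-ups at least linear? To our knowledge, none of these was known to hold in all Carnot groups, and no counterexample was known.

In this note we answer all three questions in the negative, and we identify the groups in which the last one has a positive answer. We use coordinates on the Engel group $\E$ in which an orthonormal horizontal frame is
\begin{equation}\label{eq:frame}
X_1=\partial_1,\qquad X_2=\partial_2-x_1\partial_3+\tfrac12x_1^2\,\partial_4 .
\end{equation}
The first result is proved in Propositions \ref{prop:explicit} and \ref{prop:trace}.

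\begin{theorem}\label{thm:engel}
In the Engel group the following hold.
\begin{itemize}
\item[(i)] Let $w(x)$ be the real solution of $w^3+3x_1^2w+12x_4=0$. Then $U(x):=x_2+w(x)$ is $1$-Lipschitz and infinity harmonic on $\E$. It is not linear, and it is its own blow-up at every point of $\{x_1=x_4=0\}$.
\item[(ii)] Let $g:\R\to\R$ be non-decreasing, with $|g(a)-g(b)|^3\le48|a-b|$ for all $a,b$. Then there is an infinity harmonic function on $\E$ that equals $x_2-g(x_4)$ on $\{x_1=0\}$. For a suitable $g$, it has no linear blow-up at any point of a set of Hausdorff dimension $4$.
\end{itemize}
\end{theorem}

Now let $\G$ be any Carnot group, with horizontal layer $V_1$ and dilations $\delta_r$, and let $\|x\|$ be the Carnot--Carath\'eodory distance of $x$ from the identity. The proof of the second result is completed in Section \ref{sec:linear}.

\begin{theorem}\label{thm:main}
The following are equivalent.
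\begin{itemize}
\item[(i)] The function $\|\cdot\|$ is Pansu differentiable at $\exp(e)$ for every unit vector $e\in V_1$.
\item[(ii)] Every blow-up of every infinity harmonic function on an open subset of $\G$ is linear.
\item[(iii)] Every infinity harmonic $u:\G\to\R$ with $u\circ\delta_r=ru$ for all $r>0$ is linear.
\end{itemize}
Suppose they fail, and let $\Omega\subset\G$ be bounded and open and $\varepsilon>0$. Then there is an infinity harmonic $u:\Omega\to\R$ such that the closure of the set of points where $u$ has no linear blow-up covers $\Omega$ up to a set of Haar measure less than $\varepsilon$.
\end{theorem}

Condition (i) was introduced by Le Donne, Pinamonti and Speight \cite{LPS} in the study of universal differentiability sets. They proved that it holds in step two and fails in the Engel group, and in \cite{PS} it is shown to fail in every direction of the free group of rank two and step three. These are the results closest to ours. They do not give a counterexample to regularity by themselves, since the distance is in general only a supersolution, cf.\ \cite{BDM}. It follows from Theorem \ref{thm:main} that the Crandall--Evans theorem holds in all groups of step two. In rank two it holds in no higher step, and in step three it is decided by linear algebra, see Remark \ref{rem:quotient} and Proposition \ref{prop:step3}. A Euclidean dichotomy of a similar kind, for Hamiltonians that may be constant on segments, is in \cite{PWZ}.

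The idea of the construction is taken from Antonelli and Merlo \cite{AM}, and rests on the semigroups computed by Bellettini and Le Donne \cite{BL1,BL2}. By \eqref{eq:frame}, the coordinate $x_4$ cannot decrease along a curve whose velocity stays in a cone around $X_2$. In \cite{AM} this is played against a monotone function of Cantor type, to produce an intrinsic Lipschitz curve that cannot be extended. For another use of the same group in a problem about curves, see \cite{SZ}.

Here the obstruction becomes a cost. To pass from a line of direction $X_2$ in $\{x_1=0\}$ to a parallel one on which $x_4$ is smaller by $h$, a curve needs an extra length of order $h^{1/3}$, however long it is allowed to be. So we can prescribe a function with slope one along all these lines, add a rough monotone function of $x_4$, and keep the Lipschitz constant equal to one. Lines of maximal slope are removable for the equation (Lemma \ref{lem:removable}). The absolutely minimizing extension of these data is therefore a solution across the lines as well. For the converse we show that, when no such cost arises in any layer, a geodesic of maximal slope forces a Lipschitz function to be linear. This uses a theorem of Hakavuori and Le Donne \cite{HL2} on infinite geodesics.

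The examples show that in a general Carnot group one cannot expect continuity of the horizontal gradient, even off a closed null set, nor a Liouville theorem for entire Lipschitz solutions. We do not decide whether blow-ups are unique in the groups that satisfy condition (i), nor whether the points of non-differentiability can be dense.

\section{Preliminaries}

We refer to \cite{LD} for the basic theory. Throughout, $\G$ is a Carnot group with identity $0$ and Lie algebra $V_1\oplus\dots\oplus V_s$. We fix a scalar product on $V_1$. The associated Carnot--Carath\'eodory distance $d$ is proper and geodesic, and $\|x\|=d(0,x)$. Let $\pi:\G\to V_1$ be the homomorphism given by the first component of the logarithm. For a unit vector $e\in V_1$ we have $\langle e,\pi(x)\rangle\le\|x\|$, with equality only if $x=\exp(\|x\|e)$. We set
$$\G_k:=\exp(V_k\oplus\dots\oplus V_s),\qquad \G_{s+1}:=\{0\}.$$

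\begin{definition}[Linear functions and blow-ups]
A function on $\G$ is \emph{linear} if it is of the form $\langle v,\pi(\cdot)\rangle$ with $v\in V_1$. A \emph{blow-up} of $u$ at $x$ is a locally uniform limit of the functions
$$y\mapsto\frac{u(x\,\delta_ry)-u(x)}{r}$$
along a sequence $r\to0^+$. A locally Lipschitz function is \emph{Pansu differentiable} at $x$ if its blow-up at $x$ is unique and linear. Note that linear functions vanish on $\G_2$.
\end{definition}

\begin{definition}[Infinity harmonic functions]
A continuous function $u$ on an open set $\Omega$ is \emph{infinity subharmonic} if, for every non-empty open $V\Subset\Omega$, every $y\in\G\setminus V$ and every $a\ge0$, the maximum of $u-a\,d(y,\cdot)$ over $\overline V$ is attained on $\partial V$. It is \emph{infinity harmonic} if $u$ and $-u$ are infinity subharmonic.
\end{definition}

This property, comparison with cones, is equivalent to the one stated in the introduction, see \cite{CD,PSSW}. It is also equivalent to being a viscosity solution of $\sum_{i,j}X_iu\,X_ju\,X_iX_ju=0$, where $(X_i)$ is an orthonormal basis of $V_1$, see \cite{BC,Wa,BDM}. Our proofs use only the definition above.

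\begin{remark}\label{rem:cones}
Let $V$ be bounded and open, $y\notin V$, and let $v:\G\to\R$ be $a$-Lipschitz. Then $v-a\,d(y,\cdot)$ does not decrease along a geodesic that runs towards $y$, so its maximum over $\overline V$ is attained on $\partial V$. In particular, if $y,y'\notin V$ and $a,a'\ge0$, the same holds for $-a\,d(y,\cdot)-a'd(y',\cdot)$: take as $v$ the term with the smaller coefficient.
\end{remark}

The next lemma is the Perron construction of \cite{Ju}. We include the proof because we need a canonical extension.

\begin{lemma}\label{lem:perron}
Let $A\subset\G$ be closed and non-empty, and let $f:A\to\R$ be $1$-Lipschitz. There is a $1$-Lipschitz extension $u:\G\to\R$ of $f$ that is infinity harmonic in $\G\setminus A$. If $A$ is dilation invariant and $f\circ\delta_r=rf$ for all $r>0$, one can take $u$ with $u\circ\delta_r=ru$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the family of $1$-Lipschitz extensions of $f$ that are infinity subharmonic in $\G\setminus A$. Subharmonicity passes to suprema of $1$-Lipschitz functions. So by Remark \ref{rem:cones} the function $\sup_{p\in A}(f(p)-d(p,\cdot))$ belongs to $\mathcal P$, and so does $u:=\sup\mathcal P$. In the homogeneous case $\mathcal P$ is invariant under $v\mapsto r^{-1}v\circ\delta_r$, and hence so is $u$.

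Suppose $-u$ is not infinity subharmonic in $\G\setminus A$. Then there are an open $V\Subset\G\setminus A$ and a function $\phi=b-a\,d(y,\cdot)$, with $y\notin V$ and $a\geq 0$, such that $\phi\le u$ on $\partial V$ and $\phi>u$ somewhere in $V$. By Remark \ref{rem:cones}, $a<1$. Replacing $V$ by $V\cap\{\phi>u\}$, we may assume that $\phi>u$ in $V$ and $\phi=u$ on $\partial V$. Let $\tilde u$ equal $\phi$ in $V$ and $u$ elsewhere. It is a $1$-Lipschitz extension of $f$, because $d$ is geodesic.

Let $W\Subset\G\setminus A$ be open, and let $\psi=b'+a'd(y',\cdot)$, with $y'\notin W$ and $a'\geq0$, satisfy $\tilde u\le\psi$ on $\partial W$. Then $u\le\psi$ in $W$, so $W':=W\cap\{\tilde u>\psi\}$ is contained in $V$. The function $\phi-\psi$ is positive in $W'$ and zero on $\partial W'$, so $W'=\emptyset$ by Remark \ref{rem:cones}. Thus $\tilde u\in\mathcal P$, which contradicts the maximality of $u$.
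\end{proof}

The role of curves of maximal slope in the following lemma goes back to \cite{Ar}.

\begin{lemma}\label{lem:removable}
Let $\Omega$ be open, let $A$ be closed, and let $u:\G\to\R$ be $1$-Lipschitz and infinity harmonic in $\Omega\setminus A$. Assume that for every $x\in A\cap\Omega$ and every compact $K\subset\Omega$ there are points $x^\pm\notin K$ with
$$u(x^\pm)=u(x)\pm d(x,x^\pm).$$
Then $u$ is infinity harmonic in $\Omega$.
\end{lemma}

\begin{proof}
The hypotheses also hold for $-u$, so it is enough to show that $u$ is infinity subharmonic. Fix $V\Subset\Omega$, $y\notin V$ and $a\ge0$. By Remark \ref{rem:cones} we may assume $a<1$. Put $F:=u-a\,d(y,\cdot)$ and $b:=\max_{\partial V}F$.

Let $x\in A\cap V$, and take $x^+\notin\overline V$ as in the statement. Along a geodesic from $x$ to $x^+$ the function $u$ increases at unit rate, so $F$ increases. This geodesic meets $\partial V$, whence $F(x)\le b$. Therefore, for $\eta>0$, the open set $V\cap\{F>b+\eta\}$ is relatively compact in $\Omega\setminus A$, and $F=b+\eta$ on its boundary. It must be empty, and so $F\le b$ in $V$.
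\end{proof}

The last lemma of this section is the first step of the argument of \cite{CE,CEG}.

\begin{lemma}\label{lem:slope}
Infinity harmonic functions are locally Lipschitz. If $v\not\equiv0$ is a blow-up of one of them, there are $L>0$ and an isometric embedding $\gamma:\R\to\G$ such that $v$ is $L$-Lipschitz, $\gamma(0)=0$, and $v(\gamma(t))=Lt$ for all $t$.
\end{lemma}

\begin{proof}
Let $u$ be infinity harmonic near $x$. For $y$ near $x$ and small $r$, set
$$S(y,r):=\max_{\|h\|=r}\frac{u(yh)-u(y)}r .$$
This is continuous in $y$, and non-negative by the case $a=0$ of the definition. Comparison on $B(y,r)\setminus\{y\}$ gives $u(y')-u(y)\le S(y,r)\,d(y,y')$ whenever $d(y,y')\le r$. Hence $\Lip(u,B(x,\rho))\le\sup_{B(x,\rho)}S(\cdot,r)$ for $2\rho\le r$. Letting $\rho\to0$,
$$L:=\lim_{\rho\to0}\Lip(u,B(x,\rho))\le S(x,r)\le\Lip(u,\overline B(x,r)).$$
So $S(x,r)\to L$ as $r\to0$, and the same is true for $-u$.

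A blow-up $v$ at $x$ is thus $L$-Lipschitz, and for each $R>0$ there are points $p^\pm$ with $\|p^\pm\|=R$ and $v(p^\pm)=\pm LR$. Join $p^-$ to $0$ and $0$ to $p^+$ by geodesics. We get a unit speed curve on $[-R,R]$ along which $v$ equals $Lt$. As $L>0$, it is an isometric embedding. Let $R\to\infty$ and apply the Arzel\`a--Ascoli theorem.
\end{proof}

We now define the cost described in the introduction. For $1\le k\le s$ let
$$d_k(x,y):=\min\{d(x,yg):g\in\G_{k+1}\}.$$
This is the Carnot--Carath\'eodory distance of $\G/\G_{k+1}$, read on $\G$. We have $d_k\le d_s=d$ and $d_1(x,y)=|\pi(x)-\pi(y)|$. Since $\G_k$ is central modulo $\G_{k+1}$,
\begin{equation}\label{eq:central}
d_k(xz,yz)=d_k(x,y)\qquad\text{for }z\in\G_k .
\end{equation}

\begin{definition}[Obstructed directions]
For a unit vector $e\in V_1$ consider the Busemann functions
$$b_{e,k}(x):=\lim_{T\to+\infty}\big(d_k(\exp(-Te),x)-T\big).$$
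The expression in brackets is non-increasing in $T$ and at least $\langle e,\pi(x)\rangle$. We call $e$ \emph{obstructed} if $b_{e,k}(z)>0$ for some $k\ge2$ and some $z\in\G_k$.
\end{definition}

The function $b_{e,k}$ is $1$-Lipschitz, satisfies $b_{e,k}\circ\delta_r=rb_{e,k}$, and is constant on the cosets of $\G_{k+1}$. Moreover $b_{e,1}=\langle e,\pi(\cdot)\rangle$. For $k\ge2$, $z\in\G_k$ and $t\in\R$ we have
\begin{equation}\label{eq:busemann}
0\le b_{e,k}(z)\le\|z\|,\qquad b_{e,k}(z\exp(te))=b_{e,k}(z)+t,
\end{equation}
where the identity holds because $z$ and $\exp(te)$ commute modulo $\G_{k+1}$.

\section{Construction of infinity harmonic functions with no linear blow-up}

We begin with the Engel group. As in \cite{AM}, we use exponential coordinates of the second type, in which
$$x\cdot y=\big(x_1+y_1,\ x_2+y_2,\ x_3+y_3-x_1y_2,\ x_4+y_4-x_1y_3+\tfrac12x_1^2y_2\big).$$
The horizontal frame is \eqref{eq:frame}, the dilations have weights $(1,1,2,3)$, and $X_4=\partial_4$ is central.

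\begin{proposition}\label{prop:explicit}
The function $U$ of Theorem \ref{thm:engel} is $1$-Lipschitz and infinity harmonic on $\E$. It is not linear, and it is its own blow-up at every point of $\Sigma:=\{x_1=x_4=0\}$.
\end{proposition}

\begin{proof}
The polynomial $w^3+3x_1^2w$ is strictly increasing in $w$. So $w$ is well defined, continuous, and homogeneous of degree one. The function $\rho:=w^2+x_1^2$ vanishes exactly on $\Sigma$. Outside $\Sigma$ the function $w$ is smooth, with $\partial_1w=-2x_1w/\rho$ and $\partial_4w=-4/\rho$. Hence
\begin{equation}\label{eq:gradient}
X_1U=-\frac{2x_1w}{\rho},\qquad X_2U=\frac{w^2-x_1^2}{\rho},\qquad (X_1U)^2+(X_2U)^2=1 .
\end{equation}

Take a horizontal curve of unit speed. Along it, $U$ is $1$-Lipschitz up to the first visit to $\Sigma$ and from the last one on. Between these two times the increment of $U$ equals that of $x_2$, since $U=x_2$ on $\Sigma$. So $U$ is $1$-Lipschitz on $\E$.

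Next we find, through every point, a unit speed horizontal curve defined on $\R$ along which $U$ increases at unit rate. For $x\in\Sigma$ take $t\mapsto x\exp(tX_2)$. Outside $\Sigma$ take the flow of $(X_1U)X_1+(X_2U)X_2$. Along this flow
$$\dot x_1=-\frac{2x_1w}\rho,\qquad \dot w=1-\dot x_2=\frac{2x_1^2}{\rho},$$
so $\rho$ is constant. The flow therefore stays in a closed set disjoint from $\Sigma$, and it is complete because it has unit speed. Lemma \ref{lem:removable} with $A=\Omega=\E$ shows that $U$ is infinity harmonic.

Finally, $U(0,0,0,x_4)=-(12x_4)^{1/3}$, so $U$ is not linear. If $x\in\Sigma$, the group law gives $U(x\,\delta_ry)-U(x)=rU(y)$.
\end{proof}

The flow lines outside $\{x_1=0\}$ are the infinite geodesics of \cite{AS} that project to Euler's solitons. Solutions of the eikonal equation were used to study such geodesics in \cite{BM}. By \eqref{eq:gradient}, the horizontal gradient of $U$ takes every unit value in every neighbourhood of a point of $\Sigma$.

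\begin{proposition}\label{prop:trace}
Item (ii) of Theorem \ref{thm:engel} holds.
\end{proposition}

\begin{proof}
Let $A:=\{x_1=0\}$ and $f(x):=x_2-g(x_4)$. We claim that $f(q)-f(p)\le d(p,q)$ for $p,q\in A$. If $q_4\ge p_4$, then $f(q)-f(p)\le q_2-p_2\le d(p,q)$. Suppose that $h:=p_4-q_4>0$. The left translate of $U$ by the central element $\exp(\frac12(p_4+q_4)X_4)$ is $1$-Lipschitz, and comparing its values at $p$ and $q$ gives
$$d(p,q)\ge q_2-p_2+2(6h)^{1/3}=q_2-p_2+(48h)^{1/3}\ge f(q)-f(p).$$
This proves the claim. Let $u$ be the extension of $f$ given by Lemma \ref{lem:perron}. For $x\in A$ the line $x\exp(tX_2)$ stays in $A$, and $u$ increases along it at unit rate. By Lemma \ref{lem:removable}, $u$ is infinity harmonic on $\E$.

Now let $C\subset[0,1]$ be the symmetric Cantor set whose $n$-th generation consists of $2^n$ intervals of length $8^{-n}$. Let $g$ be the distribution function of its natural probability measure. An interval of length at most $8^{-n}$ meets at most one interval of generation $n$. It follows that $|g(a)-g(b)|\le2|a-b|^{1/3}$, so $g$ is admissible.

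Given $a\in C$ and $r\in(0,1)$, choose $n$ with $2^{-n}\le r<2^{1-n}$. One endpoint $a'$ of the interval of generation $n$ containing $a$ satisfies $|a'-a|\le r^3$ and $|g(a')-g(a)|\ge r/4$. Hence at a point of $Z:=\{x_1=0,\ x_4\in C\}$ every blow-up of $u$ is non-zero somewhere on $\exp(\R X_4)$, and so is not linear.

On $A$ the group law is vector addition, and $\|x\|$ is comparable to $\max\{|x_2|,|x_3|^{1/2},|x_4|^{1/3}\}$. The measure $dx_2\,dx_3\,dg(x_4)$ thus gives mass comparable to $r^4$ to balls of radius $r\le1$ centred in $Z$. So $Z$ has Hausdorff dimension $4$.
\end{proof}

The same method applies to an obstructed direction in any group.

\begin{proposition}\label{prop:homogeneous}
If $\G$ has an obstructed direction, there is an infinity harmonic $u:\G\to\R$ that is not linear and satisfies $u\circ\delta_r=ru$ for all $r>0$.
\end{proposition}

\begin{proof}
Let $k\ge2$ and $z\in\G_k$ satisfy $b_{e,k}(z)>0$. The set $A:=\G_k\exp(\R e)$ is closed and dilation invariant. Let $u$ be the homogeneous extension of $b_{e,k}|_A$ given by Lemma \ref{lem:perron}. By \eqref{eq:busemann}, $u(x\exp(te))=u(x)+t$ for $x\in A$ and $t\in\R$. So $u$ is infinity harmonic on $\G$ by Lemma \ref{lem:removable}. It is not linear, since $u(z)>0$ and $z\in\G_2$.
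\end{proof}

In a bounded domain we can insert infinitely many small copies of this singularity in the holes of a fat Cantor family of lines.

\begin{proposition}\label{prop:fat}
If $\G$ has an obstructed direction, the last assertion of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
Let $e,k,z$ be as in the previous proof, and write $b:=b_{e,k}$. Let $N:=\{x:\langle e,\pi(x)\rangle=0\}$. The map $(n,t)\mapsto n\exp(te)$ identifies $N\times\R$ with $\G$, and Haar measure with a product of Haar measures. Choose $R$ such that $\Omega\subset N\exp((-R,R)e)$. Choose a non-empty compact set $K$, nowhere dense in $N$, such that $\Omega\setminus K\exp(\R e)$ has measure less than $\varepsilon$.

For $n,n'\in N$ define
$$\kappa(n,n'):=\min_{|t|,|t'|\le R}\Big(d\big(n\exp(te),n'\exp(t'e)\big)-(t'-t)\Big).$$
This function is continuous and non-negative. By the equality case in $\langle e,\pi(x)\rangle\le\|x\|$, it vanishes only when $n=n'$.

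Take a bounded sequence of distinct points $n_j\in N\setminus K$ whose set of accumulation points is $K$. Let $\rho_j>0$ be a third of the distance from $n_j$ to $K\cup\{n_i:i\ne j\}$, so that $\rho_j\to0$. The sets $C_j:=N\cap\overline B(n_j,\rho_j)$ and $D_j:=K\cup\bigcup_{i\ne j}C_i$ are compact and disjoint. Hence
$$r_j:=\min\Big\{\rho_j,\ \min_{D_j\times C_j}\kappa\Big\}>0 .$$
Put $B_j:=\{n_jg:g\in\G_k,\ \|g\|\le r_j\}\subset C_j$. Define $\varphi:=0$ on $K$ and $\varphi(n_jg):=b(g)$ on $B_j$. By \eqref{eq:busemann}, $0\le\varphi\le r_j$ on $B_j$. On the compact set
$$A:=\Big(K\cup\bigcup_jB_j\Big)\exp([-R,R]e)$$
define $f(n\exp(te)):=t+\varphi(n)$.

We check that $f(x')-f(x)\le d(x,x')$ for $x=n\exp(te)$ and $x'=n'\exp(t'e)$ in $A$. If $n$ and $n'$ lie in the same $B_j$, then $f=b(n_j^{-1}\,\cdot)$ at both points by \eqref{eq:busemann}, and $b$ is $1$-Lipschitz. In the other cases it suffices to show that $\varphi(n')-\varphi(n)\le\kappa(n,n')$. This is clear if $n'\in K$. If $n'\in B_j$ and $n\notin B_j$, then $n\in D_j$, and $\varphi(n')-\varphi(n)\le r_j\le\kappa(n,n')$.

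Let $u$ be the extension of $f$ given by Lemma \ref{lem:perron}. It is infinity harmonic in $\Omega$ by Lemma \ref{lem:removable}, applied with $x^\pm=n\exp(\pm Re)\notin\Omega$.

Let $x=n_j\exp(te)\in\Omega$. Then $x\,\delta_rz=n_jg_r\exp(te)$, where $g_r:=\exp(te)\,\delta_rz\,\exp(-te)$. The element $g_r$ lies in $\G_k$, equals $\delta_rz$ modulo $\G_{k+1}$, and tends to $0$ with $r$. For small $r$ we obtain
$$u(x\,\delta_rz)-u(x)=b(g_r)=r\,b(z).$$
So every blow-up of $u$ at $x$ is positive at $z$, and none is linear. These points $x$ accumulate at every point of $\Omega\cap K\exp(\R e)$.
\end{proof}

\section{Groups in which all blow-ups are linear}\label{sec:linear}

If $e$ is not obstructed, a long curve with asymptotic direction $e$ can be steered to any point, with no loss beyond the obvious one. We correct its endpoint one layer at a time, a device borrowed from \cite{HL1,HL2}.

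\begin{lemma}\label{lem:steering}
Let $e\in V_1$ be a unit vector that is not obstructed. Let $\gamma:(-\infty,0]\to\G$ be a unit speed horizontal curve with $\gamma(0)=0$, such that $\pi(\gamma(-R_j))/R_j\to-e$ for some $R_j\to+\infty$. Then
$$\inf_{t\ge0}\big(d(\gamma(-t),x)-t\big)\le\langle e,\pi(x)\rangle\qquad\text{for every }x\in\G .$$
\end{lemma}

\begin{proof}
Let $h$ be the derivative of $\pi\circ\gamma$. Since $|h|=1$,
$$\int_{-R_j}^0|h-e|^2=2R_j+2\langle e,\pi(\gamma(-R_j))\rangle=o(R_j).$$
So for all $T>0$ and $t\geq0$ there are intervals of length $T$ in $(-\infty,-t]$ on which $h$ is arbitrarily close to $e$ in $L^2$. The endpoint of a horizontal curve depends continuously on its control. Hence, given $\eta>0$, there is $\alpha$ with
\begin{equation}\label{eq:window}
\alpha+T\le-t,\qquad d\big(\gamma(\alpha)\exp(Te),\gamma(\alpha+T)\big)\le\eta .
\end{equation}

Fix $x$ and $\eta$. Put $\beta_0:=0$, and $\beta_k:=\langle e,\pi(x)\rangle+2k\eta$ for $k\ge1$. We find by induction $t_k\ge0$ and $x_k\in x\G_{k+1}$ with
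$$d(\gamma(-t_k),x_k)\le t_k+\beta_k .$$
Start with $t_0=0$ and $x_0=0$. Given $t_{k-1}$ and $x_{k-1}$, let $z:=x_{k-1}^{-1}x\in\G_k$. The number $b:=b_{e,k}(z)$ equals $\langle e,\pi(x)\rangle$ if $k=1$, and it is zero if $k\ge2$. Choose $T>0$ with $d_k(0,\exp(Te)z)\le T+b+\eta$, and then $\alpha$ as in \eqref{eq:window} with $t=t_{k-1}$. The triangle inequality and \eqref{eq:central} give
\begin{align*}
d_k(\gamma(\alpha),x)&\le d_k(0,\exp(Te)z)+d_k\big(\gamma(\alpha)\exp(Te),\gamma(\alpha+T)\big)+d_k(\gamma(\alpha+T),x_{k-1})\\
&\le(T+b+\eta)+\eta+(-\alpha-T+\beta_{k-1})=-\alpha+\beta_k .
\end{align*}
Take $t_k:=-\alpha$, and let $x_k$ be a point of $x\G_{k+1}$ nearest to $\gamma(\alpha)$. This completes the induction. Since $x_s=x$ and $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:distance}
A unit vector $e\in V_1$ is obstructed if and only if $\|\cdot\|$ is not Pansu differentiable at $\exp(e)$.
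\end{proposition}

\begin{proof}
With $T=1/r$ we have $(\|\exp(e)\,\delta_rx\|-1)/r=d(\exp(-Te),x)-T$. So $b_{e,s}$ is the only blow-up of $\|\cdot\|$ at $\exp(e)$. If it is linear, then $0\le b_{e,k}\le b_{e,s}=0$ on $\G_k$ for all $k\ge2$, and $e$ is not obstructed. Conversely, if $e$ is not obstructed, Lemma \ref{lem:steering} with $\gamma(t)=\exp(te)$ gives $b_{e,s}\le\langle e,\pi(\cdot)\rangle$. The reverse inequality always holds.
\end{proof}

A \emph{blow-down} of an isometric embedding $\gamma:\R\to\G$ with $\gamma(0)=0$ is a locally uniform limit of the curves $\delta_{1/R}\gamma(R\,\cdot)$ along a sequence $R\to+\infty$. We use the following result.

\begin{theorem}[Hakavuori--Le Donne \cite{HL2}]\label{thm:HL}
If $\dim V_1\ge2$, every blow-down of an isometric embedding $\gamma:\R\to\G$ with $\gamma(0)=0$ lies in a Carnot subgroup generated by a proper subspace of $V_1$.
\end{theorem}

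Such a blow-down is again an isometric embedding into the subgroup, endowed with its own Carnot--Carath\'eodory distance. By a diagonal argument, a blow-down of a blow-down of $\gamma$ is a blow-down of $\gamma$. Iterating Theorem \ref{thm:HL}, we see that some blow-down of $\gamma$ is a line $t\mapsto\exp(te)$ with $|e|=1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:distance}, condition (i) says that no direction is obstructed. So (iii) implies (i) by Proposition \ref{prop:homogeneous}, and the last assertion is Proposition \ref{prop:fat}. A function as in (iii) is its own blow-up at $0$, so (ii) implies (iii).

Assume (i), and let $v\not\equiv0$ be a blow-up of an infinity harmonic function. Take $L$ and $\gamma$ from Lemma \ref{lem:slope}, and normalize so that $L=1$. Some blow-down of $\gamma$ is a line, so there are a unit vector $e$ and $R_j\to+\infty$ with $\pi(\gamma(\pm R_j))/R_j\to\pm e$. By Lemma \ref{lem:steering},
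$$v(x)\le\inf_{t\ge0}\big(v(\gamma(-t))+d(\gamma(-t),x)\big)\le\langle e,\pi(x)\rangle .$$
The same argument for $-v$, the curve $t\mapsto\gamma(-t)$ and the direction $-e$ gives the opposite inequality. Hence $v$ is linear.
\end{proof}

In step two no direction is obstructed, by \cite{LPS} and Proposition \ref{prop:distance}. In step three, a direction is obstructed precisely when some coordinate of the third layer behaves like the coordinate $x_4$ of the Engel group.

\begin{proposition}\label{prop:step3}
Let $s=3$. A unit vector $e\in V_1$ is obstructed if and only if there is a non-zero linear form $\lambda$ on $V_3$ such that $\lambda([e,V_2])=0$ and
$$\lambda([Y,[Y,e]])>0\quad\text{for every }Y\in V_1\text{ with }\lambda([Y,V_2])\ne\{0\}.$$
\end{proposition}

\begin{proof}
The quotient $\G/\G_3$ has step two, so $e$ is obstructed if and only if the function $b(z):=b_{e,3}(\exp z)$ is not identically zero on $V_3$.

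Write a horizontal curve issuing from $0$ as $\exp(x+a+\zeta)$, with $x\in V_1$, $a\in V_2$ and $\zeta\in V_3$. Then $\dot a=\frac12[x,\dot x]$ and $\dot\zeta=\frac12[a,\dot x]+\frac1{12}[x,[x,\dot x]]$. If $a$ vanishes at the final time, an integration by parts shows that the final value of $\zeta$ is
\begin{equation}\label{eq:third}
z=\frac13\int[x,[x,\dot x]] .
\end{equation}

\emph{Sufficiency.} The subspace $H:=\{Y\in V_1:\lambda([Y,V_2])=0\}$ contains $e$. For $r\in H$, the Jacobi identity shows that the bilinear form $B_r(y,y'):=\lambda([y,[y',r]])$ is symmetric, and that $\lambda([V_1,[H,H]])=0$. By hypothesis $B_e$ is positive definite on $H^\perp$.

Consider a unit speed geodesic from $0$ to $\exp(Te+z)$, of length $T+\sigma$, so that $\int|\dot x-e|^2=2\sigma$. Split $x=y+r$ with $y\in H^\perp$ and $r\in H$. Then $y$ vanishes at both ends, and
$$\lambda([x,[x,\dot x]])=\lambda([y,[y,\dot y]])+B_{\dot r}(y,y)-B_r(y,\dot y).$$
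Integrating the last term by parts, \eqref{eq:third} gives
$$\lambda(z)=\frac13\int\lambda([y,[y,\dot y]])+\frac12\int B_{\dot r}(y,y).$$
Both $|\dot y|$ and $|\dot r-e|$ are at most $|\dot x-e|$. Put $\mu:=\max|y|$. Since $|\dot y|\le1$, we have $\int|y|^2\ge\mu^3/3$. Therefore, with positive constants independent of $T$ and $z$,
$$\lambda(z)\ge\int|y|^2\big(2c-C|\dot x-e|\big)\ge\int|y|^2\big(c-C'|\dot x-e|^2\big)\ge\frac c3\mu^3-2C'\mu^2\sigma\ge-C''\sigma^3 .$$
Letting $T\to+\infty$, we find that $b(z)>0$ whenever $\lambda(z)<0$.

\emph{Necessity.} The function $b$ is continuous, non-negative and positively homogeneous of degree $1/3$. It is subadditive, as one sees by concatenating curves. So $W:=\{b=0\}$ is a closed convex cone, and $W\ne V_3$. Let $W_0:=W\cap(-W)$. We prove three facts, for $Y\in V_1$.
\begin{itemize}
\item[(a)] $[e,V_2]\subset W_0$.
\item[(b)] $[Y,[Y,e]]\in W$.
\item[(c)] If $[Y,[Y,e]]\in W_0$, then $[Y,V_2]\subset W_0$.
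\end{itemize}
For $v\in V_2$, the point $\exp(v/T)\exp(Te)\exp(-v/T)=\exp(Te+[v,e])$ has norm at most $T+2\|\exp(v/T)\|$. Letting $T\to+\infty$ gives (a). In view of (a), it is enough to prove (b) and (c) for a unit vector $Y$ orthogonal to $e$.

Take $x(t)=te+n\sin(2\pi t/T)\,Y$ on $[0,T]$. The length of the curve is at most $T+\pi^2n^2/T$, and $a(T)=0$. By \eqref{eq:third} it ends at $\exp(Te+z)$, where
$$z=\tfrac14n^2T\,[Y,[Y,e]]\quad\text{modulo }[e,V_2].$$
Taking $n^2T=4$ and $T\to+\infty$ gives (b).

For (c), let $v\in V_2$ and $T=n^3$. Modify the curve by inserting a geodesic with increment $\exp(v/n)$ at time $0$, and one with increment $\exp(-v/n)$ at time $T/4$. This adds $[v,Y]$ to $z$, modulo $[e,V_2]$. The new $z$ thus equals $[v,Y]$ modulo $W_0$, so
$$b([v,Y])\le\pi^2/n+2\|\exp(v/n)\|.$$
Letting $n\to\infty$ gives (c).

Finally, $W/W_0$ is a closed convex cone containing no line, in the non-zero space $V_3/W_0$. So there is $\lambda\ne0$ that vanishes on $W_0$ and is positive on $W\setminus W_0$. By (a), (b) and (c), this $\lambda$ has the required properties.
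\end{proof}

\begin{remark}\label{rem:quotient}
Suppose there is a surjective homogeneous homomorphism $\Pi:\G\to\E$, and give the horizontal layer of $\E$ the quotient scalar product. Take as $X_2$ a unit vector that commutes with the second layer, and as $X_1$ a unit vector orthogonal to it. This basis satisfies the same relations as \eqref{eq:frame}. The map $\Pi$ is $1$-Lipschitz, and horizontal curves of $\E$ lift to $\G$ with the same length. By Lemma \ref{lem:removable}, $U\circ\Pi$ is an explicit counterexample on $\G$. This covers all free Carnot groups of rank at least two and step at least three. It also covers all groups of rank two and step at least three, so in rank two the conditions of Theorem \ref{thm:main} hold if and only if $s=2$.

In higher rank the step is not decisive. Let $V_1=V_2=\R^3$ and $V_3=\R$. Define $[Y,Y']=Y\times Y'$ for $Y,Y'\in V_1$, and $[Y,v]=\langle MY,v\rangle$ for $v\in V_2$, where $M=\mathrm{diag}(1,1,-2)$. The Jacobi identity holds because $M$ is traceless. As $M$ is invertible, $[e,V_2]=V_3$ for every $e\ne0$, and by Proposition \ref{prop:step3} no direction is obstructed. All blow-ups of infinity harmonic functions are thus linear in this group of step three. The example also shows that condition (i) can hold beyond step two, a question raised in \cite{LPS}.
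\end{remark}

\end{document}
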